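# Nonlinear Scaling Law for a Magnetic Impurity Model with Two-Body Hybridization

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

*We solve the nonlinear scaling problem for an Anderson impurity with screening channels at the corners of its non-Fermi liquid region. These corners control the transition of a spin-rotation-invariant impurity. We find a monotone quantity for any spin degeneracy $N$, without assuming particle-hole symmetry. It shows that the symmetric, isotropic spin-1/2 model has no Kosterlitz-Thouless transition, and we determine the boundary which replaces it. When only two valences are degenerate, the hybridization can become critical, but only with an emergent $SU(N+1)$ symmetry. The coherence scale then vanishes with exponent $(N+1)/(N+3)$ and a logarithmic correction. Where the one-body and two-body hybridizations are critical together, the exponent is a cubic irrational, $0.3745\ldots$*

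The ordinary Anderson impurity has a Fermi liquid ground state [1]. Screening channels or strong local interactions can make the hybridization irrelevant and so produce a mixed-valent non-Fermi liquid [2,3]. Yu, Li and d'Ambrumenil [4] studied this transition at finite $U$, where a two-body hybridization is generated. For the particle-hole symmetric model they located the non-Fermi liquid at

$$\gamma_0>2,\qquad \gamma_x>1,\qquad \gamma_c\equiv2\gamma_0-\gamma_x>1 .$$

Here $\gamma_0/2$, $\gamma_x$ and $\gamma_c$ are the dimensions of the hybridization, the spin flip and the two-body hybridization. Yu and Tan [5] extended the criterion to the asymmetric model.

Both criteria are read off from the linear terms of the scaling equations. The transition is usually described as being of Kosterlitz-Thouless type [6], with a coherence scale $\ln(D/T^*)\sim\delta^{-1/2}$, where $D$ is the band width and $\delta$ the distance from the boundary. This is justified when a single operator is marginal. Spin-rotation invariance, however, makes the exchange marginal, so an isotropic impurity reaches $\gamma_0=2$ at the corner $(\gamma_0,\gamma_x)=(2,1)$. There the linear terms vanish and decide nothing.

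In this paper we solve the problem at the corners, and obtain four results.

- For any $N$, two adjacent valence transitions can never be critical together. If one is critical, the symmetry grows to $SU(N+1)$.
- The symmetric, isotropic spin-1/2 model is a weak-coupling non-Fermi liquid exactly when its exchange $-j$ is ferromagnetic and $(\gamma_c-3)j\ge4Fg^2$. Here $g$ is the hybridization and $F$ is a universal function lying between 1 and 3. The scale obeys $\ln(D/T^*)\sim\delta^{-1}$.
- With two degenerate valences, part of the boundary belongs to a different class. For spin 1/2 it has $\ln(D/T^*)\sim\delta^{-3/5}|\ln\delta|^{4/5}$.
- With anisotropy, each of the corners $(2,1)$ and $(2,3)$ has exactly one critical asymptotic behaviour, and we compute its exponent.

We derive the scaling equations to second order, as in [3–5], and then prove these statements about them. The absence of the Kosterlitz-Thouless transition is shown to survive all higher orders.

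The Hamiltonian of [4] is

$$
\begin{aligned}
H={}&\sum_{k\sigma i}\epsilon_kc^\dagger_{k\sigma i}c_{k\sigma i}+\epsilon_dn_d+Un_{d\uparrow}n_{d\downarrow}+\sum_{\sigma i}V_i\,c^\dagger_{\sigma i}c_{\sigma i}n_d\\
&+t_1\sum_\sigma(c^\dagger_{\sigma0}d_\sigma+h.c.)+t_2\sum_\sigma(c^\dagger_{\sigma0}c^\dagger_{-\sigma0}d_\sigma d_{-\sigma}+h.c.)\\
&+V_x\sum_\sigma c^\dagger_{\sigma0}c_{\sigma0}n_{d\sigma}+V_y\sum_\sigma c^\dagger_{\sigma0}c_{-\sigma0}d^\dagger_{-\sigma}d_\sigma .
\end{aligned}\tag{1}
$$

Channel $i=0$ hybridizes and the others screen. In terms of the phase shifts of $V_x$ and $V_i$,

$$\gamma_x=(1-\delta_x/\pi)^2,\qquad \gamma_0=(1-\delta_x/\pi-\delta_0/\pi)^2+\sum_{i\ge0}(\delta_i/\pi)^2 .$$

Let $g$, $h$ and $k$ be the fugacities of $t_1$, $V_y$ and $t_2$, with signs chosen so that $g$ generates positive $h$ and $k$. A prime denotes $d/dl$, where $De^{-l}$ is the running cutoff. In the symmetric case the Coulomb gas equations [5,7,8] are

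$$
\begin{gathered}
g'=(1-\gamma_0/2+h+k)g,\qquad h'=(1-\gamma_x)h+2g^2,\qquad k'=(1-\gamma_c)k+2g^2,\\
\gamma_x'=-4\gamma_x(g^2+h^2),\qquad \gamma_c'=-4\gamma_c(g^2+k^2).
\end{gathered}\tag{2}
$$

Three comments are needed.

First, mixed valence requires the renormalized levels to be tuned to degeneracy. They are then of second order in the fugacities and affect (2) only at higher order. We assume this tuning throughout. A valence lying above the degenerate ones drops out.

Second, (2) is invariant under $\gamma_x\leftrightarrow\gamma_c$, $h\leftrightarrow k$, which is the particle-hole transformation of one spin species. The equation for $\gamma_0$ printed in [4] is twice that implied by (2) and violates this invariance. Our normalization is that of [5].

Third, near $\gamma_x=1$, $\gamma_c=3$ the irrelevant coupling $k$ follows $g^2$ and contributes only at third order. Writing $\gamma_x=1-y$ and $\gamma_c=3+4r$, we obtain

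$$
r'=-3g^2,\qquad y'=4g^2+4h^2,\qquad h'=yh+2g^2,\qquad g'=(y/4-r+h)g.\tag{3}
$$

Spin-rotation invariance, $V_x=V_y$, corresponds to the invariant plane $y=2h$.

For an isotropic impurity we can drop particle-hole symmetry and allow $\sigma=1,\dots,N$, with $N\ge2$. After bosonization the hybridization has an $SU(N)$ factor of dimension $(N-1)/2N$. It also has a factor of dimension $q^2/2$, built from the charge and screening modes. It is therefore marginal at $q^2=1/N+1$.

At this point a rotation of those modes turns it into $\psi_\sigma^\dagger\psi_0d_\sigma$, with $N+1$ free fermions $\psi_0,\dots,\psi_N$. Once the Klein factor of $\psi_0$ is absorbed, the $d_\sigma$ anticommute among themselves and commute with the $\psi$'s. The $m$-body hybridization has dimension $m(m+1)/2$ and is irrelevant for $m\ge2$.

The marginal interaction is thus $\sum_{ab}M_{ab}\psi_a^\dagger\psi_b$, where the $M_{ab}$ act on the impurity. Eliminating particle and hole states at the band edges [7] gives

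$$M_{ab}'=-\sum_c[M_{ac},M_{cb}].$$

On states with $n$ electrons, symmetry allows

$$M_{\sigma\sigma'}=h_nd^\dagger_{\sigma'}d_\sigma+u_n\delta_{\sigma\sigma'},\qquad M_{00}=v_n .$$

From valence $n+1$ to valence $n$ it allows $M_{\sigma0}=M_{0\sigma}^\dagger=g_nd_\sigma$, with $g_n$ real and $g_{-1}=g_N=0$. The commutators give

$$
h_n'=Nh_n^2+g_n^2+g_{n-1}^2,\qquad u_n'=-nh_n^2-g_n^2,\qquad v_n'=(N-n)g_n^2-ng_{n-1}^2,
$$

and $g_n'=p_ng_n$, where

$$p_n=nh_n+(N-n)h_{n+1}+u_{n+1}-u_n-v_{n+1}+v_n .$$

When $p_n$ is differentiated, the terms in $g_{n\pm1}^2$ cancel. With $K=N+1$ we obtain the closed system

$$
\begin{aligned}
g_n'&=p_ng_n, &&0\le n\le N-1,\\
p_n'&=K\left[2g_n^2+nh_n^2+(N-1-n)h_{n+1}^2\right], &&0\le n\le N-1,\\
h_n'&=Nh_n^2+g_n^2+g_{n-1}^2, &&1\le n\le N-1.
\end{aligned}\tag{4}
$$

For $N=2$, setting $g_0=g_1$ and $p_0=p_1$ reproduces (3) on the plane $y=2h$. Setting $g_1=0$ reproduces the isotropic limit of the infinite-$U$ equations of [6].

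We call a solution *weak* if it exists for all $l\ge0$. The weak solutions of (4) make up the weak-coupling non-Fermi liquid. Any other solution diverges at a finite $l^*$, and we identify $l^*$ with $\ln(D/T^*)$. A star on a coupling denotes its limit as $l\to\infty$, and a dot denotes $d/ds$ with $s=\ln l$. We write $A\asymp B$ when $A/B$ is bounded above and below by positive constants.

**(i)** *Take a weak solution of (4) with $g_n\ne0$. Then $p_n^*\le0$. If the hybridization is critical, meaning $p_n^*=0$, then*

$$
l|g_n|\to\frac1K,\qquad lh_m\to-\frac1K,\qquad lp_n\to-1,\qquad lg_{n\pm1}\to0,\tag{5}
$$

*for each $m\in\{n,n+1\}$ with $1\le m\le N-1$. In particular, two adjacent nonzero hybridizations cannot both be critical.*

We first bound the couplings. Since $h_m'\ge Nh_m^2$, a positive $h_m$ diverges. A weak solution therefore has $-1/(Nl)\le h_m\le0$.

The function $p_n$ increases. If it became positive, $g_n$ would grow exponentially and drive an adjacent $h_m$ positive. Hence $p_n\le0$ and $|g_n|$ decreases, so that

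$$\tfrac12\,l\,g_n^2(l)\le\int_{l/2}^lg_n^2\le|h_m(l/2)| .$$

It follows that $g_n=O(1/l)$ and $p_n^*-p_n=O(1/l)$.

Now define

$$
\Lambda_n=\ln(l|g_n|)-lp_n+\frac{2Kl}{N-1}\left[nh_n+(N-1-n)h_{n+1}\right].
$$

On substituting (4), the terms in $p_n$ and $g_n^2$ cancel and the rest is a sum of squares:

$$
\begin{aligned}
(N-1)\dot\Lambda_n={}&n(1+Klh_n)^2+(N-1-n)(1+Klh_{n+1})^2\\
&+2Kl^2\left[ng_{n-1}^2+(N-1-n)g_{n+1}^2\right].
\end{aligned}\tag{6}
$$

If $p_n^*=0$, our bounds show that $\Lambda_n$ is bounded above. The right side of (6) is then integrable in $s$. Its $s$-derivative is bounded, since each neighbouring $g$ either has bounded $lp$ or decays exponentially. It therefore tends to zero, which gives the limits of $lh_m$ and $lg_{n\pm1}$.

The function $lh_m$ converges and has a bounded second $s$-derivative, so its first derivative tends to zero. The equation for $h_m$ then gives $l^2g_n^2\to1/K-N/K^2=1/K^2$. Integrating the equation for $p_n$ from $l$ to infinity gives $lp_n\to-1$. Finally, a critical neighbour would have $l|g_{n\pm1}|\to1/K$, which contradicts (5).

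The limit (5) is the ferromagnetic $SU(N+1)$ Kondo model, up to a coupling to the decoupled charge mode. The valences $n$ and $n+1$ have merged into one antisymmetric multiplet of rank $n+1$.

**(ii)** We next find the boundary in two cases:

- **A**: the symmetric, isotropic spin-1/2 model.
- **B**: two degenerate valences with a single exchange constant. This includes the infinite-$U$ model for every $N$.

Put $w=g^2$, $h=-j$ and $p=-r-\kappa j$, with $\kappa=(N^2-1)/N$. In both cases (4) becomes

$$
r'=-aw,\qquad j'=-Nj^2-bw,\qquad w'=-2(r+\kappa j)w.\tag{7}
$$

In case A, $(N,a,b)=(2,3,2)$ and $r$ is the variable in (3). In case B, $(a,b)=(K^2/N,1)$. Define

$$F_0=\frac{a}{2\kappa-N},\qquad F_\infty=\frac b2,\qquad \xi=\frac rj .$$

*A solution of (7) with $w>0$ is weak if and only if*

$$
r>0,\qquad j>0,\qquad w\le\frac{rj}{F(\xi)}.\tag{8}
$$

*The function $F$ is continuous and satisfies $F_\infty<F\le F_0$, $F(0^+)=F_0$ and $F(\infty)=F_\infty$. Away from the point $\xi=K/N$ in case B, it solves*

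$$
\xi\,(NF-a+b\xi)\frac{dF}{d\xi}=F\left[(2\kappa-N)(F-F_0)+2\xi(F-F_\infty)\right].\tag{9}
$$

*Boundary points have $r^*>0$ everywhere in case A, and for $\xi>K/N$ in case B. If $w$ exceeds such a boundary value by a factor $1+\delta$, then $l^*\asymp1/\delta$.*

A solution is weak exactly when $j$ stays positive. In that case $r$ decreases to $r^*=-p^*\ge0$. Otherwise $j$ becomes negative at finite $l$, which is an open condition on the initial data.

In the variables $(-r,-j,w)$, all off-diagonal derivatives of (7) are non-negative. By Kamke's comparison theorem [9], the flow then preserves the componentwise order of initial data. The weak set therefore has the form $w\le w_c(r,j)$, with $w_c$ nondecreasing in both arguments. Scale invariance makes $w_c$ homogeneous of degree two. This gives (8), with $F$ continuous.

For $\Phi=rj/w$ we find

$$
\Phi'=(2\kappa-N)(\Phi-F_0)j+2(\Phi-F_\infty)r,\qquad
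\xi'=\frac r\Phi(N\Phi-a+b\xi).\tag{10}
$$

The region $\Phi\ge F_0$ cannot be left, and $r$ and $j$ cannot vanish in it. Hence $F\le F_0$.

Suppose instead that a weak solution has $\Phi\le F_\infty$ at some point. Then $\Phi$ falls strictly below $F_\infty$, after which $\Phi'\le-C(r+j)$ with $C>0$. Since $\Phi$ stays positive, $r+j$ is integrable, and $w$ tends to a positive limit. This drives $j$ negative, a contradiction. Hence $F>F_\infty$.

The boundary is invariant under the flow, so (10) gives (9). Its solutions are of two kinds.

- If $r^*>0$, then $w$ and $j=\Phi w/r$ decay exponentially, so $\xi\to\infty$. Boundedness of $\Phi$ in (10) forces $\Phi\to F_\infty$.
- If $r^*=0$, then (i) applies. Every weak solution of this kind lies on the boundary, because raising $w$ would make $r^*$ negative.

In case A the second kind does not exist, since $p_0=p_1$. The graph of $F$ then contains no fixed point of (10) and is a single orbit running to $\xi=\infty$.

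In case B, (5) shows that the second kind has $\xi\to K/N$. The only fixed point on the graph is the exact solution $j=g=1/(Kl)$, $r=1/(Nl)$, for which $\xi=F=K/N$. Boundary points with $\xi<K/N$ cannot pass it, so they have $r^*=0$. The arc $\xi>K/N$ is a single orbit. It runs to infinity, because $\xi'>0$ at large $\xi$.

In both cases, following the boundary backwards to $\xi=0$ in the time $\int j\,dl$, the first equation of (10) gives $\Phi\to F_0$.

It remains to estimate $l^*$. Let a tilde mark the perturbed solution, and put

$$\Delta_1=r-\tilde r,\qquad\Delta_2=j-\tilde j,\qquad\Delta_3=\tilde w-w .$$

These are non-negative and satisfy

$$
\Delta_1'=a\Delta_3,\qquad \Delta_2'=N\Delta_2^2-2Nj\Delta_2+b\Delta_3,\qquad
\frac{\tilde w}w=(1+\delta)\,e^{2\int_0^l(\Delta_1+\kappa\Delta_2)} .
$$

Since $\Delta_3\ge\delta w$, we have $\Delta_2(1)\ge C\delta$. As $j$ is integrable, the quadratic term makes $\Delta_2$ diverge within a length $O(1/\delta)$.

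For the opposite bound, let $m(l)$ be the running maximum of $\Delta_1+\kappa\Delta_2$. While $m\le r^*/2$ we have

$$m'\le Cm^2+Ce^{-r^*l}(\delta+lm).$$

Gronwall's inequality gives $m=O(\delta)$ for $l$ up to a small constant times $1/\delta$. Thus $l^*\asymp1/\delta$.

In the parameters of [4], the result for case A is that the non-Fermi liquid occupies

$$
\gamma_x-1=2j>0,\qquad \gamma_0-2\ \ge\ j+\frac{2F(\xi)\,g^2}{j},\qquad 1<F\le3.\tag{11}
$$

Equation (9) gives $F=1+1/(2\xi)+1/(12\xi^2)+\cdots$ at large $\xi$, and $F=3+4\xi\ln\xi+O(\xi)$ at small $\xi$. Just outside (11) the hybridization is still irrelevant. The transition occurs because the antiferromagnetic exchange which it generates has overcome the bare ferromagnetic one.

Higher-order terms cannot restore a critical hybridization in case A. Let $X=(r,j,g)$. By symmetry, such terms are $O(|X|(j^2+w))$ in $r'$ and $j'$, and $O(|X|^2w)$ in $w'$.

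Suppose that a solution with $w>0$ tended to the corner. It would have $p'\asymp-j'\asymp j^2+w$, and hence $|p|\asymp j=O(1/l)$. Since $w$ is decreasing up to a bounded factor, also $w=O(1/l^2)$. The added terms then change (6) by $O(e^{-s})$, which is integrable. So (6) again gives $lj\to1/3$ and $l^2w\to0$. The equation for $j$ now gives $d(lj)/ds\to1/9$, a contradiction. The renormalized $\gamma_0$ is therefore strictly larger than 2, even on the boundary.

**(iii)** *In case B, let $w$ exceed a boundary value with $\xi<K/N$ by a factor $1+\delta$. Then*

$$
\ln\frac D{T^*}\asymp\delta^{-\frac{N+1}{N+3}}\;|\ln\delta|^{\frac{(N-1)(N+2)}{N+3}}.\tag{12}
$$

*At $\xi=K/N$ the same power occurs without the logarithm.*

We use the rescaled variables $\eta=Klj$, $\omega=K^2l^2w$ and $\zeta=-lp$, following the method of [10]. They obey

$$
\dot\eta=\eta-\frac{N\eta^2+\omega}K,\qquad \dot\omega=2(1-\zeta)\omega,\qquad
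\dot\zeta=\zeta-\frac{2\omega+(N-1)\eta^2}K .
$$

By (5), the critical solution tends to $(1,1,1)$. At $\zeta=1$ the Jacobian has the characteristic polynomial

$$
\chi(\mu)=\left(\mu-1+\frac{2N\eta}K\right)\left(\mu^2-\mu-\frac{4\omega}K\right)+\frac{4(N-1)\eta\omega}{K^2}.
$$

At the fixed point its roots are $-1$, $0$ and $\lambda=(N+3)/K$. The root $-1$ corresponds to shifting $l$ in the exact solution, which has $\xi=K/N$. Every other critical solution approaches along the centre manifold [11], where

$$(\eta,\omega,\zeta)=(1+x,\ 1-(N-1)x,\ 1)+O(x^2).$$

In these variables $\Lambda=\frac12\ln\omega+\zeta-2\eta$ up to a constant, and (6) reads $\dot\Lambda=(\eta-1)^2$. On the centre manifold, $\Lambda=\text{const}-(N+3)x/2+O(x^2)$. Hence

$$
\dot x=-\frac{2x^2}{N+3}+O(x^3),\qquad x=\frac{N+3}{2s}+O\!\left(\frac{\ln s}{s^2}\right).
$$

To first order in $x$, the value $\chi(\lambda)$ changes by $4x(N-1)(N+2)^2/K^3$. The slope of $\chi$ at $\lambda$ is $2(N+2)(N+3)/K^2$. The largest eigenvalue along the critical solution is therefore

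$$
\lambda(s)=\frac{N+3}K-\frac{(N-1)(N+2)}{Ks}+O\!\left(\frac{\ln s}{s^2}\right).\tag{13}
$$

Now let $Y$ be the critical solution in the ordered variables $(-lr,-lj,l^2w)$, and let $Y+\Delta$ be the perturbed one. By comparison $\Delta\ge0$, and $|\Delta|\asymp\delta$ at fixed $s$.

The Jacobian is irreducible with non-negative off-diagonal entries. By the Perron-Frobenius theorem, $\lambda(s)$ has a strictly positive left eigenvector $e$. Thus $e\cdot\Delta\asymp|\Delta|$, and

$$
\frac d{ds}\ln(e\cdot\Delta)=\lambda(s)+O(|\dot Y|)+O(|\Delta|).\tag{14}
$$

Let $s_1$ be the time at which $|\Delta|$ reaches a small fixed value $\Delta_0$. Both errors in (14) have bounded integrals up to $s_1$, because $\dot Y=O(s^{-2})$ and $\Delta$ grows exponentially. Hence

$$
\delta\,e^{\lambda s_1}s_1^{-(N-1)(N+2)/K}\asymp1.\tag{15}
$$

As $\delta\to0$, the state at $s_1$ approaches the compact set of points lying above the fixed point at distance $\Delta_0$. None of these is weak, because along each of them $\Delta_1$ increases and $r$ becomes negative. Their divergence lengths are uniformly bounded, by compactness and continuous dependence on initial data. Scale invariance then gives $l^*\asymp e^{s_1}$, and (15) gives (12). On the exact solution $x=0$, so the logarithm is absent.

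**(iv)** *Every solution of the anisotropic equations (3) with $g\neq0$ which tends to the corner satisfies*

$$
(lr,\ ly,\ lh,\ l^2g^2)\to\left(\tfrac{15}{16},\ -\tfrac94,\ \tfrac12,\ \tfrac5{16}\right).\tag{16}
$$

*If $g^2$ is raised by a factor $1+\delta$ at a point of such a solution where $h>0$, then $l^*\asymp\delta^{-1/\lambda_1}$. Here $\lambda_1=2.670\ldots$ is the largest root of*

$$
8\lambda^3-14\lambda^2-44\lambda+65=0.\tag{17}
$$

The system (3) is the gradient flow of $\Psi=(y/4-r+h)g^2+yh^2/4$ for the norm

$$|X|^2=r^2/3+y^2/16+h^2/2+2g^2 .$$

The direction $X/|X|$ follows the gradient flow of $\Psi$ on the unit sphere in the time $\int|X|\,dl$. This time diverges, because $|X|\ge C/l$. By Łojasiewicz's theorem for analytic gradient flows [12], the direction converges to a critical point $\theta$. Since $X\to0$, we have $\Psi(\theta)\le0$.

Suppose that $\Psi(\theta)=0$. Then $\nabla\Psi(\theta)=0$, so $g$ and $h$ are $o(|X|)$. Integrating (3) to infinity gives $0\le r\le-3y/4$, so they are also $o(|y|)$. At large $l$ it follows that

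$$(g^2+h^2)'\le-\tfrac25|y|(g^2+h^2)=\tfrac1{20}(y^2)' .$$

Integration to infinity gives $g^2+h^2\ge y^2/20$, a contradiction.

So $\Psi(\theta)<0$. Since $(1/|X|)'\to-3\Psi(\theta)$, the vector $(lr,ly,lh,l^2g^2)$ tends to a nonzero limit $(R,Y,H,W)$. This limit solves

$$
R=3W,\qquad Y=-4W-4H^2,\qquad H(1+Y)+2W=0,\qquad W(1+Y/4-R+H)=0 .
$$

If $W=0$, then $R=0$, $Y=-1$ and $H=\pm\frac12$. In that case $d\ln|lg|/ds\to\frac34\pm\frac12>0$, which is incompatible with $lg\to0$.

If $W\neq0$, then $4W=1+H-H^2$ and

$$(2H-1)(3H^2+3H+1)=0 .$$

The only real root gives (16). The two complex roots lie in the isotropic plane $y=2h$, which confirms (ii) independently.

We now linearize about (16), with perturbations proportional to $e^{\lambda s}$. Eliminating $\delta R$ and $\delta Y$ leaves

$$
\left(\lambda^2-\lambda-\tfrac52\right)\delta W=\tfrac58\lambda\,\delta H,\qquad
\left(\lambda^2+\tfrac14\lambda-\tfrac{13}4\right)\delta H=2\lambda\,\delta W .
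$$

The exponents are $-1$ and the roots of (17), which are approximately $2.670$, $1.344$ and $-2.264$. The fixed point is hyperbolic, so the approach to it is exponential in $s$.

For $h>0$, the flow (3) preserves order in $(-r,y,h,g^2)$, and its Jacobian at (16) is irreducible. Equation (14) therefore applies with $\lambda_1$ in place of $\lambda(s)$. A point above (16) acquires $y>0$, after which $\min(y/2,h)$ diverges. The argument following (15) then gives $l^*\asymp\delta^{-1/\lambda_1}$, with $1/\lambda_1=0.3745\ldots$

By the invariance of (2), the same result holds at $(\gamma_0,\gamma_x)=(2,3)$ with $h$ replaced by the two-body hybridization $k$. There $t_2$ changes the exponent of the transition driven by $t_1$. On the plane $1-\gamma_c=2k$, the dual of (ii) shows that it removes this transition altogether.

The critical laws are collected below.

| Model | Mechanism | $\ln(D/T^*)$ |
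|---|---|---|
| Symmetric, isotropic, spin 1/2 | exchange changes sign | $\delta^{-1}$ |
| Two valences, $\xi>(N+1)/N$ | exchange changes sign | $\delta^{-1}$ |
| Two valences, $\xi<(N+1)/N$ | emergent $SU(N+1)$ | equation (12) |
| Symmetric, anisotropic, at a corner | $t_1$ critical together with $V_y$ or $t_2$ | $\delta^{-0.3745\ldots}$ |

These results may be compared with earlier work. The criteria of [3–5] are recovered as the fugacities tend to zero. The exponent $1/2$ of [6] describes a face of the boundary on which only one operator is marginal, and it occurs in none of the cases above.

Cardy [8] found the exponent $2/(q+2)$ at the fully symmetric point of the $q$-state Potts chain. Kogan [13] integrated the two-coupling flow of the permutation-symmetric Coqblin-Schrieffer model. Neither reduction covers (3) or (4), where charge and spin fluctuations are inequivalent.

The power $(N+1)/(N+3)$ in (12) coincides with the one found by Itoi and Kato, and by Itoi and Mukaida [10], for bulk perturbations of the $SU(N+1)_1$ theory. To our knowledge, the monotone quantity (6), the exclusion of adjacent critical valences, the boundary (8)–(9), the logarithm in (12) and the exponent (17) have not been obtained before.

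In conclusion, the nonlinear terms change both the position and the nature of the transition. In the symmetric, isotropic spin-1/2 model the hybridization never becomes critical, and the boundary is given by (11). With two degenerate valences it can become critical, but only through an enlargement of the symmetry.

These are results about the scaling equations, and they have the usual limits of that method. The boundary (8) holds at leading order in the couplings. Third-order terms are smaller by $e^{-s}$ in the rescaled equations, so by the standard argument they leave the exponents unchanged. We have given the full error estimate only for the exclusion in case A. Finally, the equations locate the end of the weak-coupling non-Fermi liquid but do not describe the strong-coupling state beyond it. In particular, they do not fix the boundary between the Fermi liquid and the intermediate phase of [3].

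---

[1] P. W. Anderson, Phys. Rev. **124**, 41 (1961); K. G. Wilson, Rev. Mod. Phys. **47**, 773 (1975); P. Nozières, J. Low Temp. Phys. **17**, 31 (1974).

[2] I. E. Perakis, C. M. Varma and A. E. Ruckenstein, Phys. Rev. Lett. **70**, 3467 (1993); T. Giamarchi, C. M. Varma, A. E. Ruckenstein and P. Nozières, Phys. Rev. Lett. **70**, 3967 (1993); G. M. Zhang, L. Yu and Z. B. Su, Phys. Rev. B **49**, 7759 (1994).

[3] Q. Si and G. Kotliar, Phys. Rev. Lett. **70**, 3143 (1993); Phys. Rev. B **48**, 13881 (1993).

[4] Y. Yu, Y. M. Li and N. d'Ambrumenil, cond-mat/9503121.

[5] Y. Yu and W.-P. Tan, cond-mat/9711239, Eqs. (4.4) and (4.6).

[6] Q. Si, cond-mat/9609210, Eqs. (9) and (10).

[7] P. W. Anderson, G. Yuval and D. R. Hamann, Phys. Rev. B **1**, 4464 (1970); P. W. Anderson, J. Phys. C **3**, 2436 (1970).

[8] J. L. Cardy, J. Phys. A **14**, 1407 (1981).

[9] H. L. Smith, *Monotone Dynamical Systems* (American Mathematical Society, 1995), Chap. 3.

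[10] C. Itoi and M.-H. Kato, Phys. Rev. B **55**, 8295 (1997); C. Itoi and H. Mukaida, cond-mat/9711308.

[11] J. Carr, *Applications of Centre Manifold Theory* (Springer, 1981).

[12] S. Łojasiewicz, *Sur les trajectoires du gradient d'une fonction analytique*, Seminari di Geometria, Bologna (1984), p. 115. For the gradient form of impurity flows in general, see D. Friedan and A. Konechny, Phys. Rev. Lett. **93**, 030402 (2004).

[13] E. Kogan, arXiv:1801.05233; arXiv:1904.04672.
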